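\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathbb C}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Sampling with the bivariate Gaussian]{An elementary proof of the sampling theorems for the bivariate Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Romero, Ulanovskii and Zlotnikov found density conditions under which slanted product sets and families of parallel lines are sampling for the space spanned by the integer shifts of a bivariate Gaussian. We give a short, self-contained proof of both theorems, in all their parts and for all Lebesgue exponents. Each coefficient of a function is estimated directly from the samples: by Lagrange interpolation for rational slopes, and by diagonal dominance for irrational ones. The necessary conditions follow by counting linear equations. The proof assumes no univariate sampling theorem and uses no weak limits of sets, Wiener-type lemma or Landau-type density theorem.
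\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sampling sets}
This note concerns the spaces
\[
V^r_a(\R^2):=\Big\{f_c(x)=\sum_{n\in\Z^2}c_ne^{-a|x-n|^2}: c\in\ell^r(\Z^2)\Big\},
\]
where $a>0$ and $1\le r\le\infty$ are fixed throughout. A set is \emph{separated} if the distances between its points are bounded below by some $\delta>0$. A separated $\Lambda\subset\R^2$ is \emph{sampling} for $V^r_a(\R^2)$ if, for some $A,B>0$,
\begin{equation}\label{eq_samp}
A\|f\|_r\le\|f|_\Lambda\|_r\le B\|f\|_r,\qquad f\in V_a^r(\R^2),
\end{equation}
where the middle norm refers to counting measure. The Beurling densities of $\Gamma\subset\R$ are
\[
D^-(\Gamma)=\liminf_{R\to\infty}\inf_{|I|=R}\frac{\#(\Gamma\cap I)}{R},\qquad
D^+(\Gamma)=\limsup_{R\to\infty}\sup_{|I|=R}\frac{\#(\Gamma\cap I)}{R},
\]
with $I$ running over closed intervals.

We reprove the two main theorems of Romero, Ulanovskii and Zlotnikov \cite{RUZ}. The first one is \cite[Theorem 1.2]{RUZ}.

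\begin{theorem}\label{th_sets}
Let $p,q$ be coprime integers, $\sigma=\sqrt{p^2+q^2}$, $\uu=(p,q)/\sigma$ and $\vv=(-q,p)/\sigma$. Given separated sets $\Gamma_1,\Gamma_2\subset\R$, put
\begin{equation}\label{eq_set}
\Lambda=\{s\uu+t\vv:\ s\in\sigma^{-1}\Gamma_1,\ t\in\sigma\Gamma_2\},\qquad D_j=D^-(\Gamma_j).
\end{equation}
\begin{itemize}
\item[(a)] $\Lambda$ is sampling for $V^r_a(\R^2)$ if $D_1>1$ and $D_2>1$, and also if $D_1>\sigma^{-2}$ and $D_2>\sigma^2$.
\item[(b)] If $\Lambda$ is sampling, then $D_1\ge\sigma^{-2}$, $D_2\ge1$ and $D_1D_2\ge1$.
\item[(c)] For a suitable $\Gamma_1$ with $D_1=\sigma^{-2}$, no choice of $\Gamma_2$ makes $\Lambda$ sampling. For a suitable $\Gamma_2$ with $D_2=1$, no choice of $\Gamma_1$ does.
\end{itemize}
\end{theorem}

The proof in \cite{RUZ} relies on three substantial results. One is the theorem of Gr\"ochenig, Romero and St\"ockler \cite{GRS} that separated sets of lower density greater than $1$ are sampling for the univariate Gaussian space. Another is the description of sampling sets by weak limits of their translates, also from \cite{GRS}, which rests on Sj\"ostrand's non-commutative Wiener lemma. The third is a version of Landau's density theorem \cite{La}. Baranov, Belov and Gr\"ochenig \cite{BBG} gave a second proof of the univariate theorem. They substitute $w=e^{2at}$ and apply the description of complete interpolating sequences in small Fock spaces \cite{BDHK}. See \cite{BM} for a recent treatment of such spaces by weak limits.

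We borrow this substitution, but apply it to \emph{finite} sums of Gaussians. These become Laurent polynomials, and Lagrange's formula bounds each coefficient by a rapidly decaying weighted sum of the samples (Proposition \ref{prop_main}). Such a bound can be applied in one variable after the other, can be averaged over translations, and yields all $L^r$ estimates at once.

\subsection{Sampling trajectories}
For a unit vector $\vv\in\R^2$ and a separated set $\Gamma\subset\R$, consider the family of lines
\begin{equation}\label{eq_lines}
\Lambda=\{x\in\R^2: x\cdot\vv\in\Gamma\}.
\end{equation}
It is called \emph{sampling} if \eqref{eq_samp} holds with arc length in place of counting measure. Let $\sigma=\sigma(\vv)$ be the length of the shortest non-zero integer vector parallel to $\vv$, with $\sigma=\infty$ if there is none. The second theorem is \cite[Theorem 1.3]{RUZ}.

\begin{theorem}\label{th_lines}
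Let $\Lambda$ be given by \eqref{eq_lines}.
\begin{itemize}
\item[(a)] For $\sigma=\infty$, $\Lambda$ is sampling for $V^r_a(\R^2)$ if and only if $D^-(\Gamma)>0$.
\item[(b)] For $\sigma<\infty$, $\Lambda$ is sampling for $V^r_a(\R^2)$ if $D^-(\Gamma)>1/\sigma$, and only if $D^-(\Gamma)\ge1/\sigma$.
\item[(c)] For $\sigma<\infty$ and $D^+(\Gamma)<1/\sigma$, some non-zero $f\in V^1_a(\R^2)$ vanishes on $\Lambda$. In particular, $\Lambda$ is not sampling.
\end{itemize}
\end{theorem}

In \cite{RUZ} the lines are discretized so that the weak limit criterion applies, and irrational slopes are handled by the uniqueness theorem for almost periodic functions. Here we integrate $f$ against a test function along one line near $n$. This recovers a multiple of $c_n$ up to an error that can be absorbed, in the spirit of Ingham's inequalities \cite{In}. All necessary conditions in the two theorems, and the examples at critical density, come from one short lemma and a dimension count. Comparing dimensions is a classical route to such conditions; see \cite{La,AG}.

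Three ideas are retained from \cite{RUZ}: the splitting of $\Z^2$ into parallel rows, the use of functions whose coefficients lie in a single row, and the infinite product behind Theorem \ref{th_lines}(c). No result of that paper is assumed.

\subsection{Gabor frames}
Our constants do not change when $\Lambda$ is translated. Hence the Gabor frames of \cite[Theorem 1.5(a)]{RUZ} are obtained from Parseval's identity alone.

\begin{corollary}\label{cor_gabor}
If $\Lambda$ is as in Theorem \ref{th_sets}(a), then the functions $e^{2\pi i m\cdot x}e^{-a|x-\lambda|^2}$, $\lambda\in\Lambda$, $m\in\Z^2$, form a frame of $L^2(\R^2)$.
\end{corollary}

We do not revisit the other applications of Theorem \ref{th_sets} given in \cite{RUZ}.

\subsection{Organization}
Notation is fixed in Section \ref{sec_prel}. Section \ref{sec_coef} contains the coefficient estimate, and Section \ref{sec_obs} the obstructions to sampling. Sections \ref{sec_lines}, \ref{sec_sets} and \ref{sec_gabor} deduce Theorem \ref{th_lines}, Theorem \ref{th_sets} and Corollary \ref{cor_gabor}. For completeness, Section \ref{sec_post} verifies a standard norm equivalence.

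\section{Preliminaries}\label{sec_prel}

The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to constant factors. The letter $\Lambda$ always stands for a set \eqref{eq_set} or \eqref{eq_lines}, and $\mu$ for its counting or arc length measure.

Let $\kappa(x)=(1+|x|)^{-3}$. If a positive measure $\nu$ on $\R^2$ gives uniformly bounded mass to unit discs, then $\sup_y\int\kappa(x-y)\,d\nu(x)<\infty$. By Schur's test, the kernel $\kappa(x-y)$ therefore acts boundedly between the $L^r$ spaces of any two such measures. Taking $\mu$ and the counting measure of $\Z^2$, we get $\|f_c|_\Lambda\|_r\lesssim\|c\|_r$, as well as
\begin{equation}\label{eq_avg}
\big\|(A_n(f))_{n\in\Z^2}\big\|_r\lesssim\|f|_\Lambda\|_r,\quad\text{where}\quad A_n(f):=\int_\Lambda\kappa(x-n)|f(x)|\,d\mu(x).
\end{equation}
It is well known that $\|f_c\|_r\asymp\|c\|_r$ (see Section \ref{sec_post}). So $\Lambda$ is sampling exactly when
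\begin{equation}\label{eq_low}
\|c\|_r\lesssim\|f_c|_\Lambda\|_r,\qquad c\in\ell^r(\Z^2),
\end{equation}
and the estimate $|c_n|\lesssim A_n(f_c)$ is sufficient for this.

We use the coordinates $x=s\uu+t\vv$, where in the case \eqref{eq_lines} $\uu$ is a unit vector orthogonal to $\vv$. Then \eqref{eq_lines} becomes $\R\times\Gamma$, and \eqref{eq_set} becomes $\sigma^{-1}\Gamma_1\times\sigma\Gamma_2$. With $g(t)=e^{-at^2}$, $s_n=n\cdot\uu$ and $t_n=n\cdot\vv$, we have
\[
F(s,t):=f_c(s\uu+t\vv)=\sum_{n\in\Z^2}c_n\,g(s-s_n)\,g(t-t_n).
\]
If $\sigma=\infty$, then $s_n\ne0$ for all $n\ne0$. If $\sigma<\infty$, then $\sigma\uu$ and $\sigma\vv$ are primitive integer vectors, so $n\mapsto\sigma s_n$ maps $\Z^2$ onto $\Z$ with kernel $\Z\sigma\vv$. Thus the lattice splits into rows:
\begin{equation}\label{eq_rows}
\{(s_n,t_n):n\in\Z^2\}=\bigcup_{k\in\Z}\{k/\sigma\}\times(\tau_k+\sigma\Z),\qquad \tau_k\in\R,\quad\tau_0=0.
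\end{equation}
The same holds with $s$ and $t$ exchanged.

\section{Estimating coefficients from samples}\label{sec_coef}

Write $w_t=e^{2at}$, so that
\begin{equation}\label{eq_sub}
\sum_{k\in\Z}b_k\,g(t-k)=e^{-at^2}Q(w_t),\qquad Q(w)=\sum_{k\in\Z}b_ke^{-ak^2}w^k.
\end{equation}
For a separated set $S\subset\R$, the product
\[
P_S(w)=\prod_{\gamma\in S,\ \gamma\ge0}\Big(1-\frac{w}{w_\gamma}\Big)\prod_{\gamma\in S,\ \gamma<0}\Big(1-\frac{w_\gamma}{w}\Big)
\]
is holomorphic in $\Cc\setminus\{0\}$ and vanishes exactly at the points $w_\gamma$, $\gamma\in S$. Let $I_t=[0,t)$ for $t\ge0$ and $I_t=(t,0)$ for $t<0$, and set
\begin{equation}\label{eq_N}
N_S(t)=\sum_{\gamma\in S\cap I_t}|t-\gamma|=\int_{I_t}\#(S\cap I_y)\,dy.
\end{equation}
The following estimate is of a kind that is standard for lacunary products; compare \cite{BDHK} and \cite[Lemma 1]{Mi}.

\begin{lemma}\label{lem_prod}
Let $S$ be $\delta$-separated and $|w|=w_t$. Then $|P_S(w)|\lesssim e^{2aN_S(t)}$. If $\dist(t,S)\ge\delta$, then $|P_S(w)|\asymp e^{2aN_S(t)}$. The constants depend only on $a\delta$.
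\end{lemma}

\begin{proof}
The factor belonging to $\gamma$ is $1-\zeta$, where $|\zeta|=e^{2a|t-\gamma|}$ if $\gamma\in I_t$, and $|\zeta|=e^{-2a|t-\gamma|}$ otherwise. Hence
\[
\prod_{\gamma\in S}\big(1-e^{-2a|t-\gamma|}\big)\le e^{-2aN_S(t)}|P_S(w)|\le\prod_{\gamma\in S}\big(1+e^{-2a|t-\gamma|}\big).
\]
The right side is at most $\prod_{j\ge0}(1+e^{-2a\delta j})^2$. If $\dist(t,S)\ge\delta$, the left side is at least $\prod_{j\ge1}(1-e^{-2a\delta j})^2>0$.
\end{proof}

\begin{proposition}\label{prop_main}
Let $h>0$ and let $\Gamma\subset\R$ be separated with $D^-(\Gamma)>1/h$. There are $C,\varepsilon>0$ such that, for every $\tau\in\R$ and every function $\phi(t)=\sum_{\xi\in\tau+h\Z}b_\xi\,g(t-\xi)$ with bounded coefficients,
\[
|b_\xi|\le C\sum_{\gamma\in\Gamma}e^{-\varepsilon(\gamma-\xi)^2}|\phi(\gamma)|,\qquad\xi\in\tau+h\Z.
\]
The same constants serve for all translates of $\Gamma$.
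\end{proposition}

\begin{proof}
After a dilation, which changes $a$, we have $h=1$. Let $\Gamma$ be $\delta$-separated, and choose $\rho>1$ and $K$ such that $\#(\Gamma\cap I)\ge\rho|I|-K$ for all bounded intervals $I$. Our constants will depend only on $a,\delta,\rho,K$, so we may translate and assume $\xi=\tau=0$. By truncation and dominated convergence, we may also assume that $b_k=0$ for $|k|>M$, for some integer $M\ge1$.

Then the function $Q$ in \eqref{eq_sub} belongs to $\mathcal P=\operatorname{span}\{w^{-M},\dots,w^M\}$. Let $S$ consist of the $M+1$ smallest non-negative points and the $M$ largest negative points of $\Gamma$. For $\gamma\in S$ put
\[
L_\gamma(w)=\frac{P_{S\setminus\{\gamma\}}(w)}{P_{S\setminus\{\gamma\}}(w_\gamma)}\cdot
\begin{cases}1,&\gamma\ge0,\\ w_\gamma/w,&\gamma<0.\end{cases}
\]
Counting factors shows that $L_\gamma\in\mathcal P$. It equals $1$ at $w_\gamma$ and $0$ at the other nodes $w_{\gamma'}$, $\gamma'\in S$. An element of $\mathcal P$ is determined by its values at $2M+1$ points, so
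\[
Q=\sum_{\gamma\in S}Q(w_\gamma)L_\gamma=\sum_{\gamma\in S}e^{a\gamma^2}\phi(\gamma)L_\gamma.
\]
For $\gamma\in S$, the set $S\setminus\{\gamma\}$ contains $\Gamma\cap I_\gamma$. Hence, by \eqref{eq_N},
\[
N_{S\setminus\{\gamma\}}(0)=0,\qquad N_{S\setminus\{\gamma\}}(\gamma)=N_\Gamma(\gamma)\ge\tfrac12\rho\gamma^2-K|\gamma|,
\]
and Lemma \ref{lem_prod} gives $|L_\gamma(w)|\lesssim e^{-a\rho\gamma^2+2aK|\gamma|}$ for $|w|=1$. Since $b_0$ is the mean of $Q$ over the unit circle,
\[
|b_0|\lesssim\sum_{\gamma\in\Gamma}e^{-a(\rho-1)\gamma^2+2aK|\gamma|}\,|\phi(\gamma)|.
\]
This proves the claim with $\varepsilon=a(\rho-1)/2$.
\end{proof}

\begin{corollary}\label{cor_main}
Let $\sigma<\infty$, and let $X,Y\subset\R$ be separated with $D^-(X)>\sigma$ and $D^-(Y)>1/\sigma$. Then
\begin{equation}\label{eq_2d}
|c_n|\lesssim\sum_{s\in X}\sum_{t\in Y}\kappa(s-s_n,t-t_n)\,|F(s,t)|,\qquad c\in\ell^\infty(\Z^2),\ n\in\Z^2,
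\end{equation}
with the same constant for all translates of $X$ and $Y$.
\end{corollary}

\begin{proof}
Group the terms of $F$ according to the rows \eqref{eq_rows}:
\[
F(s,t)=\sum_{k\in\Z}\phi_k(t)\,g(s-k/\sigma),\qquad\phi_k(t)=\sum_{m:\ s_m=k/\sigma}c_m\,g(t-t_m).
\]
The functions $\phi_k$ are uniformly bounded. Given $n$, let $k=\sigma s_n$. Apply Proposition \ref{prop_main} to $\phi_k$ with $h=\sigma$, and to $F(\cdot,t)$ with $h=1/\sigma$:
\[
|c_n|\lesssim\sum_{t\in Y}e^{-\varepsilon(t-t_n)^2}|\phi_k(t)|,\qquad
|\phi_k(t)|\lesssim\sum_{s\in X}e^{-\varepsilon(s-s_n)^2}|F(s,t)|.
\]
Now insert the second estimate into the first.
\end{proof}

\section{Obstructions to sampling}\label{sec_obs}

A sampling set determines a finite sum of Gaussians from nearby samples alone.

\begin{lemma}\label{lem_local}
If $\Lambda$ is sampling, there is $R>0$ with the following property: if $c$ is finitely supported and $f_c$ vanishes at all $x\in\Lambda$ with $\dist(x,\supp c)\le R$, then $c=0$.
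\end{lemma}

\begin{proof}
For such a sequence $c$,
\[
|f_c(x)|\le e^{-aR^2/2}\sum_{n}|c_n|e^{-a|x-n|^2/2}\qquad\text{for every }x\in\Lambda.
\]
By \eqref{eq_low} and Schur's test, $\|c\|_r\le Ce^{-aR^2/2}\|c\|_r$, with $C$ independent of $c$ and $R$. Take $R$ so large that $Ce^{-aR^2/2}<1$.
\end{proof}

For an interval $J$ we write $J^R=J+[-R,R]$.

\begin{corollary}\label{cor_count}
Let $\sigma<\infty$. Suppose that $\Lambda$ is sampling and, in the coordinates $(s,t)$, lies in $\R\times Y$ or in $Y\times\R$, with $Y$ separated. Then there is $K$ such that
\begin{equation}\label{eq_count}
\#(Y\cap J)\ge|J|/\sigma-K\qquad\text{for all compact intervals }J.
\end{equation}
In particular, $D^-(Y)\ge1/\sigma$.
\end{corollary}

\begin{proof}
By symmetry, let $\Lambda\subset\R\times Y$. Consider the functions
\[
F(s,t)=g(s)\sum_{\xi\in\sigma\Z\cap J}b_\xi\,g(t-\xi),
\]
whose coefficients lie in the row $k=0$ of \eqref{eq_rows}. Vanishing on a line $\R\times\{y\}$ is a single linear condition on $b$. By Lemma \ref{lem_local}, the conditions with $y\in Y\cap J^R$ force $b=0$. Therefore
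\[
\#(Y\cap J^R)\ge\#(\sigma\Z\cap J)\ge|J|/\sigma-1.
\]
As $Y$ is separated, it has a bounded number of points in $J^R\setminus J$.
\end{proof}

Next we obtain the non-uniqueness statement that we need, with the same function as in \cite[Proposition 4.2]{RUZ}.

\begin{proposition}\label{prop_zero}
Let $h>0$ and let $\Gamma\subset\R$ be separated with $D^+(\Gamma)<1/h$. Then some non-zero function $\phi(t)=\sum_kb_k\,g(t-hk)$ with $b\in\ell^1(\Z)$ vanishes on $\Gamma$.
\end{proposition}

\begin{proof}
Again we may take $h=1$. Choose $\rho<1$ and $K$ with $\#(\Gamma\cap I)\le\rho|I|+K$ for all bounded intervals $I$, so that $N_\Gamma(t)\le\frac12\rho t^2+K|t|$. Define $b_k$ by the Laurent expansion $P_\Gamma(w)=\sum_kb_ke^{-ak^2}w^k$. Cauchy's inequality on the circle $|w|=w_k$ and Lemma \ref{lem_prod} give
\[
|b_k|\lesssim e^{-ak^2+2aN_\Gamma(k)}\le e^{-a(1-\rho)k^2+2aK|k|}.
\]
Thus $b\in\ell^1(\Z)$. By \eqref{eq_sub}, $\phi(t)=e^{-at^2}P_\Gamma(w_t)$, whose real zero set is $\Gamma$.
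\end{proof}

\section{Proof of Theorem \ref{th_lines}}\label{sec_lines}

\noindent{\bf Part (a)}. Suppose that $\Lambda$ is sampling. Lemma \ref{lem_local}, applied to a single Gaussian, shows that every point of $\Z^2$ is within distance $R$ of $\Lambda$. Then every real number is within distance $R+1$ of $\Gamma$, so $D^-(\Gamma)>0$.

Conversely, let $D^-(\Gamma)>0$, so that $d:=\sup_{t\in\R}\dist(t,\Gamma)<\infty$. Fix a Schwartz function $\psi$ on $\R$ with $\psi(0)=1$ and compactly supported Fourier transform. Since $\hat g$ is smooth and has no zeros, for each $T\ge1$ there is a Schwartz function $\theta_T$ with $\theta_T*g=\psi(T\,\cdot)$.

Let $c\in\ell^r(\Z^2)$ and $n\in\Z^2$, and pick $\gamma\in\Gamma$ with $|\gamma-t_n|\le d$. Termwise integration gives
\[
\int_\R\theta_T(s_n-s)F(s,\gamma)\,ds=\sum_{m\in\Z^2}c_{n-m}\,\psi(Ts_m)\,g(\gamma-t_n+t_m).
\]
The left side has modulus at most $C_TA_n(f_c)$, with $C_T$ independent of $n$ and $c$. On the right, the term $m=0$ has modulus at least $e^{-ad^2}|c_n|$. For the other terms we use $(\gamma-t_n+t_m)^2\ge t_m^2/2-d^2$, and obtain
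\begin{equation}\label{eq_dom}
|c_n|\le e^{ad^2}C_TA_n(f_c)+\sum_{m\ne0}\eta_T(m)|c_{n-m}|,
\end{equation}
where $\eta_T(m)=e^{2ad^2}|\psi(Ts_m)|\,e^{-at_m^2/2}$.

The slope is irrational, so for each $m\ne0$ we have $s_m\ne0$, and thus $\eta_T(m)\to0$ as $T\to\infty$. Moreover, uniformly in $T\ge1$,
\[
\eta_T(m)\lesssim(1+|s_m|)^{-3}(1+|t_m|)^{-3}\le\kappa(m).
\]
By dominated convergence we can fix $T$ with $\sum_{m\ne0}\eta_T(m)\le\frac12$. Taking $\ell^r$ norms in \eqref{eq_dom} and using \eqref{eq_avg}, we get
\[
\|c\|_r\le C\|f_c|_\Lambda\|_r+\tfrac12\|c\|_r,
\]
and \eqref{eq_low} follows.

\smallskip
\noindent{\bf Part (b)}. Let $D^-(\Gamma)>1/\sigma$. Apply \eqref{eq_2d} with $X=y+\frac1{2\sigma}\Z$ and $Y=\Gamma$, and integrate over $0\le y<\frac1{2\sigma}$. The result is $|c_n|\lesssim A_n(f_c)$, so $\Lambda$ is sampling. The necessary condition is Corollary \ref{cor_count}.

\smallskip
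\noindent{\bf Part (c)}. Take $\phi$ from Proposition \ref{prop_zero} with $h=\sigma$, and set $F(s,t)=g(s)\phi(t)$. By \eqref{eq_rows}, this defines a non-zero element of $V^1_a(\R^2)\subset V^r_a(\R^2)$. It vanishes on $\R\times\Gamma$.\qed

\section{Proof of Theorem \ref{th_sets}}\label{sec_sets}

In the coordinates $(s,t)$ we have $\Lambda=X\times Y$ with $X=\sigma^{-1}\Gamma_1$ and $Y=\sigma\Gamma_2$. Note that $D^-(X)=\sigma D_1$ and $D^-(Y)=D_2/\sigma$.

\smallskip
\noindent{\bf Part (a)}. The first hypothesis says that $D^-(X)>\sigma$ and $D^-(Y)>1/\sigma$. Then \eqref{eq_2d} reads $|c_n|\lesssim A_n(f_c)$, so $\Lambda$ is sampling. The second hypothesis says that $D^-(X)>1/\sigma$ and $D^-(Y)>\sigma$, which is the first one with $s$ and $t$ exchanged.

\smallskip
\noindent{\bf Part (b)}. Corollary \ref{cor_count} gives $D^-(X)\ge1/\sigma$ and $D^-(Y)\ge1/\sigma$. These are the first two inequalities.

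For the third, let $I,J$ be compact intervals of length greater than $2$, and consider sequences $c$ supported in $\Omega=\{n\in\Z^2:(s_n,t_n)\in I\times J\}$. By Lemma \ref{lem_local}, the linear conditions $F=0$ on $(X\cap I^R)\times(Y\cap J^R)$ force $c=0$. Hence
\[
\#(X\cap I^R)\cdot\#(Y\cap J^R)\ge\#\Omega\ge(|I|-2)(|J|-2).
\]
The last inequality holds because the squares $n+[-\frac12,\frac12]^2$, $n\in\Omega$, cover all points of the rectangle at distance at least $1$ from its boundary. Divide by $|I^R|\,|J^R|$, take the infimum over the positions of $I$ and $J$, and pass to the lower limit, first as $|I|\to\infty$ and then as $|J|\to\infty$. This gives $D_1D_2=D^-(X)D^-(Y)\ge1$.

\smallskip
\noindent{\bf Part (c)}. Let $E=\Z\setminus\{1,4,9,\dots\}$. An interval $I$ contains at most $\sqrt{|I|}+1$ squares, so $D^-(E)=1$. But $\#(E\cap[0,k^2])=k^2+1-k$ for all $k\ge1$, so the set $\sigma E$ satisfies \eqref{eq_count} for no $K$. By Corollary \ref{cor_count}, $\Lambda$ is not sampling if $X=\sigma E$ or $Y=\sigma E$. Thus $\Gamma_1=\sigma^2E$ and $\Gamma_2=E$ are the required examples.\qed

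\section{Gabor frames}\label{sec_gabor}

\begin{proof}[Proof of Corollary \ref{cor_gabor}]
We use the usual periodization argument; see \cite{Ja} and \cite[Theorem 2.3]{GRS}. For $H\in L^2(\R^2)$ let $c(x)=(H(x+n))_{n\in\Z^2}$. The $\Z^2$-periodization of $H(x)e^{-a|x-\lambda|^2}$ is $f_{c(x)}(\lambda-x)$. By Parseval's identity,
\[
\sum_{\lambda\in\Lambda}\sum_{m\in\Z^2}\Big|\int_{\R^2}H(x)e^{-a|x-\lambda|^2}e^{-2\pi im\cdot x}\,dx\Big|^2
=\int_{[0,1]^2}\big\|f_{c(x)}|_{\Lambda-x}\big\|_2^2\,dx.
\]
The constants in \eqref{eq_2d} and in Schur's test are the same for all translates of $\Lambda$. So the right side is comparable to $\int_{[0,1]^2}\|c(x)\|_2^2\,dx=\|H\|_2^2$.
\end{proof}

\section{A postponed proof}\label{sec_post}

We check that $\|f_c\|_r\asymp\|c\|_r$, a fact that was not used in Section \ref{sec_coef}. Apply \eqref{eq_2d} in the standard coordinates, where $\sigma=1$, to $X\times Y=y+\frac12\Z^2$, and integrate over $y\in[0,\frac12)^2$. This gives the first of the estimates
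\[
|c_n|\lesssim\int_{\R^2}\kappa(x-n)|f_c(x)|\,dx,\qquad|f_c(x)|\lesssim\sum_{n\in\Z^2}\kappa(x-n)|c_n|,
\]
and the second is immediate. Schur's test, for Lebesgue measure and the counting measure of $\Z^2$, yields both norm inequalities.\qed

\end{document}
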